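\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\gn}{\operatorname{gn}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ve}[1]{\mathbf{#1}}

\begin{document}
\title{A complexity dichotomy for integer programming over minor-closed classes of column matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integer programming with bounded entries is known to be fixed parameter tractable when the column matroid of the constraint matrix has bounded contraction$^*$-depth, and $\NP$-hard already for column matroids of bounded branch-width. We determine the exact boundary. For every minor-closed class of rational matroids, integer programming with the column matroid in the class is either fixed parameter tractable in the size of the entries, or $\NP$-hard for matrices with entries $0$ and $\pm1$. The hard classes are those whose connected members have restrictions with both girth and nullity arbitrarily large. Equivalently, they are the classes that contain one of five explicit families. This identifies the most general minor-monotone matroid parameter for which integer programming is fixed parameter tractable.

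We also obtain the corresponding dichotomies for arbitrary entries and for bounded circuit imbalance. The tractable classes are those with components of bounded nullity and those excluding a planar graph, respectively.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Integer programming is $\NP$-hard, and a large part of its theory is a search for conditions on the constraint matrix that make it tractable. The classical conditions are total unimodularity and a bounded number of variables~\cite{Len83}. A more recent one is block structure. Kouteck\'y, Levin and Onn~\cite{KouLO18} proved that integer programming is fixed parameter tractable in the size of the entries together with the primal or dual tree-depth of the matrix; also see~\cite{EisHKKLO19}. In 2026, the long-standing case of $4$-block programs was settled by Kouteck\'y, Lassota and Ligthart~\cite{KouLL26} and independently by Jansen, Ohnesorge and Wambsganz~\cite{JanOW26}, following~\cite{CslKLPP25,Lig26}. On the other hand, bounded incidence tree-depth does not suffice~\cite{EibGKOPW19}.

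Row operations can create or destroy block structure without changing the set of feasible solutions. This led Chan, Cooper, Kouteck\'y, Kr\'al' and Pek\'arkov\'a~\cite{ChaCKKP22} to look for tractability conditions in the column matroid, which row operations preserve. They showed that integer programming is fixed parameter tractable in the size of the entries and a depth parameter of this matroid. They called the parameter branch-depth, and it is now known as \emph{contraction$^*$-depth}. They also pointed out that the analogous statement for branch-width fails. Bria\'nski et al.~\cite{BriKKPS24} later related two other depth parameters of matroids to sparsity, and proved tractability in the largest $\ell_1$-norm of a circuit. These results concern one parameter at a time, and they leave open the underlying question: \emph{which properties of the column matroid make integer programming tractable?}

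We answer this question for all properties that are closed under minors, which includes boundedness of any of the usual width and depth parameters. The answer is given by a parameter that we call \emph{girth-nullity}. It is large when some component of the matroid has a restriction that, viewed as a linear code, has both large dimension and large minimum distance. Our main results are the following.
\begin{itemize}
\item On every minor-closed class of column matroids, integer programming is either fixed parameter tractable in the size of the entries or $\NP$-hard for entries $0$ and $\pm1$, according to whether the girth-nullity is bounded or not (Theorem~\ref{thm:main}).
\item The girth-nullity is bounded if and only if the class excludes a member of each of five explicit families (Theorem~\ref{thm:minors}).
\item Integer programming is fixed parameter tractable in a single row-invariant parameter, the $\ell_1$-version of girth-nullity, with no bound on the entries (Theorem~\ref{thm:alg}).
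\item Analogous dichotomies hold for unrestricted entries and for bounded circuit imbalance (Theorems~\ref{thm:large} and~\ref{thm:kappa}).
\end{itemize}
The first result plays for column matroids the role that Grohe's theorem~\cite{Gro07} plays for structural restrictions in constraint satisfaction. Our classification is silent on conditions that depend on the representation in a finer way, such as bounded subdeterminants.

The algorithm consists of a new preconditioner followed by the algorithm of~\cite{KouLL26}, which we use as a black box. The closest structural results that we know of are those on fans in matroids of large branch-depth~\cite{GolHMO21}, in the sense of DeVos, Kwon and Oum~\cite{DevKO20}, and on cosimple matroids of large girth over finite fields~\cite{DavHKMU25}. We cannot assume a finite field or cosimplicity, since long lines and long series classes both occur in our five families. Doubling chains and congruences are familiar tools in hardness proofs for sparse programs~\cite{EibGKOPW19,EisHKKLO19}, and we use them too. The new requirement is to produce a prescribed column matroid. This is most delicate for uniform matroids, where no equation can be sparse.

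\subsection{Statement of results}

We study integer programs of the form
\begin{equation}
\label{IP}
\min\left\{f(\ve x)\mid A\ve x=\ve b,\ \ve l\le\ve x\le\ve u,\ \ve x\in\ZZ^n\right\},
\end{equation}
where $A\in\ZZ^{m\times n}$, $\ve b\in\ZZ^m$ and $\ve l,\ve u\in\ZZ^n$ are encoded in binary, and $f:\RR^n\to\RR$ is a separable convex function given by a comparison oracle. All our hardness results hold for deciding feasibility. A problem is \emph{fixed parameter tractable} in $t$ if it can be solved in time $g(t)$ times a polynomial in the input length, for a computable function~$g$.

The column matroid of $A$ is denoted by $M(A)$, and matroids of this kind are called \emph{rational}. The \emph{nullity} of a matroid is its number of elements minus its rank. Its \emph{girth} is the size of its smallest circuit, and is infinite if there is no circuit. The \emph{girth-nullity} $\gn(M)$ is the largest integer $t\ge0$ such that some component of $M$ has a restriction with nullity at least $t$ and girth larger than $t$.

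\begin{theorem}
\label{thm:main}
Let $\MM$ be a minor-closed class of rational matroids, and consider the programs \eqref{IP} with $M(A)\in\MM$.
\begin{itemize}
\item If the girth-nullity is bounded on $\MM$, then the problem is fixed parameter tractable in $\|A\|_\infty$.
\item Otherwise, the problem is $\NP$-hard even when all entries of $A$ are $0$ or $\pm1$.
\end{itemize}
\end{theorem}

We next describe the minimal hard classes. One of them is the class of uniform matroids. The other four are generated by the matroids in Table~\ref{tab:families}, which are defined for $k\ge2$. It is convenient to specify them through their duals, represented by lists of linear forms in indeterminates $y_0,y_1,\ldots$

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|}
\hline
Matroid & Linear forms representing the dual ($1\le i,j\le k$)\\
\hline
fan $F_k$ & $y_0$;\quad each $y_i$;\quad each $y_i-y_{i-1}$\\
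theta $T_k$ & $k$ copies of each $y_i$;\quad $y_1+\cdots+y_k$\\
necklace $N_k$ & $y_0$;\quad $k$ copies of each $y_i$;\quad each $y_0-y_i$\\
coline necklace $C_k$ & $y_0$;\quad each $y_0-jy_i$\\
\hline
\end{tabular}
\end{center}
\caption{Four of the five hard families.}
\label{tab:families}
\end{table}

The first three families are graphic. The graph of $F_k$ is a fan with $k$ spokes, the first and last of which are doubled. The graph of $T_k$ consists of an edge and $k$ paths of length $k$ joining its ends. The graph of $N_k$ is a cycle of length $k+1$ with a path of length $k$ added in parallel to each of $k$ of its edges. Finally, $C_k^*$ is the parallel connection of $k$ lines $U_{2,k+1}$ at a common element.

\begin{theorem}
\label{thm:minors}
The girth-nullity is unbounded on a minor-closed class $\MM$ of rational matroids if and only if $\MM$ contains all fans, all thetas, all necklaces, all coline necklaces, or all uniform matroids.
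\end{theorem}

Our algorithm does not need the entries of $A$ to be small. Let $\gn_1(A)$ be the largest $t\ge0$ such that some component of $M(A)$ contains a set of columns with nullity at least $t$ that supports no non-zero integer vector of $\ker A$ with $\ell_1$-norm at most $t$. This number depends only on $\ker A$. Replacing the $\ell_1$-norm by the number of non-zero entries gives back $\gn(M(A))$.

\begin{theorem}
\label{thm:alg}
Integer programming is fixed parameter tractable in $\gn_1(A)$. In particular, it is fixed parameter tractable in $\gn(M(A))$ and $\|A\|_\infty$.
\end{theorem}

The parameter $\gn_1(A)$ is at most the number of variables, and it is at most the largest $\ell_1$-norm of a circuit, which is the parameter of~\cite{BriKKPS24}. It remains bounded when a bounded number of arbitrary columns is appended to a matrix with circuits of bounded norm. A matroid of contraction$^*$-depth $d$ has no circuit with more than $2^d$ elements~\cite{KarKLM17}, so its girth-nullity is less than $2^d$. Hence, Theorem~\ref{thm:alg} also contains the tractability result of~\cite{ChaCKKP22}. We have not tried to optimize the dependence on the parameter.

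Applying Theorem~\ref{thm:main} to the classes $\{M\mid \pi(M)\le d\}$ shows that no other minor-monotone parameter $\pi$ can do better.

\begin{corollary}
\label{cor:param}
Let $\pi$ be a minor-monotone parameter of rational matroids. Either the girth-nullity is bounded by a function of $\pi$, or there exists $d$ such that integer programming is $\NP$-hard for matrices $A$ with entries $0$ and $\pm1$ and $\pi(M(A))\le d$.
\end{corollary}

There are two other natural ways to treat the coefficients. The first is not to restrict them at all. In this case, nothing essentially beyond Lenstra's theorem is tractable.

\begin{theorem}
\label{thm:large}
Let $\MM$ be a minor-closed class of rational matroids. If the connected matroids in $\MM$ have bounded nullity, then the programs \eqref{IP} with $M(A)\in\MM$ can be solved in polynomial time. Otherwise, the problem is $\NP$-hard.
\end{theorem}

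The second is to measure the coefficients in a row-invariant way. A \emph{circuit vector} of $A$ is a non-zero integer vector in $\ker A$ with inclusion-wise minimal support and coprime entries. Let $c_\infty(A)$ be the largest absolute value of an entry of a circuit vector; this is one of the circuit imbalance measures surveyed in~\cite{EkbNV22}.

\begin{theorem}
\label{thm:kappa}
Let $\MM$ be a minor-closed class of rational matroids. If $\MM$ excludes the cycle matroid of some planar graph, then for every fixed $\kappa$, the programs \eqref{IP} with linear $f$, $M(A)\in\MM$ and $c_\infty(A)\le\kappa$ can be solved in polynomial time. Otherwise, the problem is $\NP$-hard for $\kappa=6$.
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec:notation} collects definitions and results that we use. In Section~\ref{sec:minors}, we find the unavoidable minors and prove Theorem~\ref{thm:minors}. Section~\ref{sec:alg} contains the preconditioner and the proof of Theorem~\ref{thm:alg}. In Section~\ref{sec:hard}, we give a reduction for each of the five families and complete the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:large} and~\ref{thm:kappa} are proved in Section~\ref{sec:other}.

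\section{Notation}
\label{sec:notation}

Our matroid terminology follows Oxley~\cite{Oxl11}. The nullity of a set of elements is the nullity of the restriction to it. For a set $S$ of columns of $A$, this is the dimension of the space of kernel vectors supported in $S$. The kernel of $A$ is the direct sum of these spaces over the components of $M(A)$. A family of sets in a matroid is \emph{skew} if the rank of its union is the sum of the ranks of its members.

\begin{proposition}
\label{prop:monotone}
If $M'$ is a minor of $M$, then $\gn(M')\le\gn(M)$.
\end{proposition}

\begin{proof}
Every component of $M'$ is a minor of a component of $M$, so we may assume that $M$ is connected. Write $M'=M/X\setminus Y$ with $X$ independent. For every set $S$ of elements of $M'$, the nullity of $S\cup X$ in $M$ equals the nullity of $S$ in $M'$. Moreover, every circuit of $M$ in $S\cup X$ contains a circuit of $M'$ in $S$.
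\end{proof}

If $\ker A=\{(\varphi_1(\ve y),\ldots,\varphi_n(\ve y))\mid\ve y\in\QQ^r\}$ for linear forms $\varphi_1,\ldots,\varphi_n$, then these forms represent the dual matroid $M(A)^*$. In a matroid represented by linear forms, contracting a form amounts to restricting the other forms to its zero set.

Let $P$ be a rational matroid with a basis $B$. We can regard the elements of $B$ as indeterminates and the other elements as linear forms in them. The \emph{fundamental graph} of $P$ with respect to $B$ is the bipartite graph on the elements of $P$ in which $y\in B$ is adjacent to $e\notin B$ when $y$ has a non-zero coefficient in $e$. We use the following standard facts.
\begin{itemize}
\item[(G1)] The graph is connected if and only if $P$ is connected. Each of its induced subgraphs is a fundamental graph of a minor of $P$. Conversely, each fundamental graph of a minor arises in this way for some choice of $B$.
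\item[(G2)] If the graph is a tree, then rescaling the elements can change the non-zero coefficients to any other non-zero values. So the tree and the set $B$ determine $P$.
\item[(G3)] If the graph is a tree in which two adjacent vertices both have degree two, then removing them and joining their other two neighbors gives a fundamental graph of a minor of $P$.
\end{itemize}
To see (G3), let the two vertices be $y\in B$ and $e=\alpha y+\beta y'$. Contracting $e$ substitutes a non-zero multiple of $y'$ for $y$, and we then delete $y$.

The fundamental graphs of $F_k^*$, $T_k^*$ and $N_k^*$ with respect to their indeterminates are trees. That of $F_k^*$ is a path with $2k+1$ vertices and both ends in the basis. Thus, (G1) and (G2) imply the following.
\begin{itemize}
\item[(G4)] If a fundamental graph of $P$ has an induced path with $2k+2$ vertices, then $F_k^*$ is a minor of $P$.
\end{itemize}
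Contracting the form $y_i-y_{i-1}$ in $F_k^*$ makes $y_{i-1}$ and $y_i$ parallel. It follows that a matroid obtained from $F_k^*$ by adding parallel copies of $y_0,\ldots,y_k$ is a minor of $F_{k'}^*$ for large $k'$.

The \emph{tree-depth} of a graph is defined recursively. It is zero for the graph with no vertices, and it is the maximum over the components for a disconnected graph. For a connected graph, it is one plus the least tree-depth of a graph obtained by deleting a vertex. The \emph{dual tree-depth} $\td_D(A)$ is the tree-depth of the graph on the rows of $A$ in which two rows are adjacent when some column is non-zero in both.

Our algorithm uses two known results. The first is the extension of the $4$-block algorithm to tree-fold matrices with additional global columns.

\begin{theorem}[Kouteck\'y, Lassota and Ligthart~\cite{KouLL26}]
\label{thm:KLL}
The programs \eqref{IP} with constraint matrix $(A_0\mid C)$, where $C$ is an arbitrary integer matrix with $p$ columns, are fixed parameter tractable in $p$, $\td_D(A_0)$ and $\|A_0\|_\infty$.
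\end{theorem}

A graph is \emph{$t$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $t$.

\begin{theorem}[Ne\v set\v ril and Ossona de Mendez~{\cite[Lemma 6.4]{NesO12}}]
\label{thm:NO}
A $t$-degenerate graph containing a path with $p$ vertices contains an induced path with at least $\log\log p/\log(t+1)$ vertices.
\end{theorem}

\section{Minors of matroids with large girth-nullity}
\label{sec:minors}

This section is devoted to Theorem~\ref{thm:minors}. We work in the dual matroid, where large nullity and girth become large rank and large cocircuits. We first find many large parallel classes without regard to connectivity, and then we connect them.

\begin{lemma}
\label{lm:classes}
For all positive integers $k$, $h$ and $q$, there exists $t$ such that every matroid with rank at least $t$ and no cocircuit of size at most $t$ has a minor isomorphic to $U_{k,2k}$ or to the direct sum of $h$ copies of $U_{1,q}$.
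\end{lemma}

\begin{proof}
Set $r=hk^2$ and $s=q+r+k$. Choose $t\ge r$ such that any set of more than $t$ elements in a matroid of rank $r$ contains $s$ elements whose restriction is uniform. Such $t$ exists by Ramsey's theorem, applied for $j=1,\ldots,r$ to the coloring of $j$-element sets by whether they are independent.

Consider a matroid as in the statement, and contract elements to get a matroid $P$ of rank exactly $r$. The cocircuits of $P$ are cocircuits of the original matroid, so the complement of every non-spanning flat of $P$ has more than $t$ elements. We can therefore choose sets $Q_1,Q_2,\ldots$ of size $s$ one by one until their union spans $P$, in such a way that each avoids the closure of the preceding sets and has a uniform restriction. Each $Q_i$ has nullity at least $s-r\ge k$. If one of them has rank at least $k$, then $U_{k,2k}$ is a minor of $P$. Assume from now on that all of them have rank less than $k$.

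We proceed in rounds. In each round, we take an inclusion-wise maximal skew family among the remaining sets $Q_i$ that have positive rank in the current matroid. If it has at least $h$ members, we stop. Otherwise, we contract its union. This lowers the rank of the matroid by less than $hk$. By maximality, it also lowers the rank of every remaining set of positive rank. The remaining sets still span the matroid. If we did not stop within $k$ rounds, the rank would drop to zero, although it drops by less than $hk^2=r$ in total.

Hence, some contraction $P'$ of $P$ contains $h$ skew sets $Q_i$ of positive rank. The restriction of $P'$ to their union is the direct sum of the restrictions to the individual sets. Any $k$ elements of $Q_i$ span $Q_i$ in $P$, and so also in $P'$. Thus, a hyperplane of a summand has fewer than $k$ elements. Contracting one hyperplane in each summand leaves a direct sum of $h$ loopless matroids of rank one, each with more than $s-k\ge q$ elements.
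\end{proof}

A \emph{spider} is a tree formed by paths of the same positive length, called \emph{legs}, that share one end, the \emph{center}, and are otherwise disjoint. The other ends of the legs are the \emph{feet}. The next lemma is a routine Ramsey-type statement.

\begin{lemma}
\label{lm:spider}
Let $a,\ell\ge2$, and let $G$ be a connected bipartite graph with no induced path with $\ell$ vertices. Every set $W$ of at least $\ell a^\ell$ vertices of $G$ contains the feet of an induced spider with $a$ legs.
\end{lemma}

\begin{proof}
Split the vertices into levels by their distance from a fixed vertex. There are fewer than $\ell$ levels, and every edge joins consecutive levels. Some level $\rho$, $1\le\rho<\ell$, contains at least $a^\rho$ vertices of $W$. We show by induction on $\rho$ that every set $W'$ of at least $a^\rho$ vertices of level $\rho$ contains the feet of an induced spider with $a$ legs whose other vertices lie in lower levels.

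If a vertex of level $\rho-1$ has $a$ neighbors in $W'$, they form the required spider. This is always the case for $\rho=1$. Otherwise, let $W''$ be a minimal subset of level $\rho-1$ that contains a neighbor of every vertex of $W'$. Then $|W''|\ge a^{\rho-1}$, and induction gives a spider with feet in $W''$. By minimality, each foot has a neighbor in $W'$ that is adjacent to no other vertex of $W''$. Extending each leg by such a neighbor gives the required induced spider.
\end{proof}

We can now prove the main lemma of this section.

\begin{lemma}
\label{lm:unavoidable}
For every $k\ge2$, there exists $t$ such that every rational matroid $M$ with $\gn(M)\ge t$ has one of $F_k$, $T_k$, $N_k$, $C_k$ and $U_{k,2k}$ as a minor.
\end{lemma}

\begin{proof}
Set $\ell=2k+2$, $h=\ell(2k)^\ell$ and $q=1+\ell h+k^22^{\ell h}$, and let $t$ be given by Lemma~\ref{lm:classes}. Let $P$ be the dual of a component of $M$ that witnesses $\gn(M)\ge t$. Then $P$ is connected, and some contraction of $P$ satisfies the assumptions of Lemma~\ref{lm:classes}. As $U_{k,2k}$ is self-dual, we may assume that the direct sum of $h$ copies of $U_{1,q}$ is a minor of $P$.

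By (G1), $P$ has a basis $B$, with fundamental graph $G$, for which there are elements $c_1,\ldots,c_h\in B$ and disjoint sets $L_1,\ldots,L_h$ of $q-1$ elements outside $B$ such that each element of $L_i$ is adjacent to $c_i$ and to no other $c_j$. The graph $G$ is connected. By (G4), we may assume that it has no induced path with $\ell$ vertices.

Choose a shortest path from $c_1$ to each $c_i$, and let $Y$ be the set of vertices of these paths. Note that $|Y|\le\ell h$. By the choice of $q$, each set $L_i\setminus Y$ has a subset $L_i'$ of $k^2$ vertices that all have the same neighbors in $Y$. Pick $v_i\in L_i'$. The set $Y\cup\{v_1,\ldots,v_h\}$ induces a connected subgraph. By Lemma~\ref{lm:spider}, this subgraph contains an induced spider whose feet are, after renumbering, $v_1,\ldots,v_{2k}$. Let $z$ be its center.

Suppose first that the legs have length at least two. Replace each foot $v_i$ by the whole set $L_i'$. All vertices of the spider that belong to $B$ lie in $Y$, so the result is an induced tree of $G$. Using (G3), we shorten all legs by two edges at a time until their length is two or three. If it is two, then $z\notin B$, and each neighbor of $z$ is a basis element with $k^2$ leaves attached. This tree contains the fundamental graph of $T_k^*$. If the length is three, then $z\in B$, and $z$ is joined by paths of length two to basis elements with $k^2$ leaves attached. This tree contains the fundamental graph of $N_k^*$. In both cases, (G1) and (G2) give the required minor.

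Suppose now that the legs have length one. Then $z\in B$, and $z$ is none of the $c_i$ because it is adjacent to both $v_1$ and $v_2$. Consider the minor of $P$ given by the subgraph induced by $z$, $c_1,\ldots,c_{2k}$ and $L_1',\ldots,L_{2k}'$. In this minor, every element of $L_i'$ is a form $\alpha z+\beta c_i$ with $\alpha\ne0$ and $\beta\ne0$. Since $|L_i'|=k^2$, the set $L_i'$ contains $k$ mutually parallel elements or $k$ pairwise non-parallel elements. The same alternative holds for $k$ of the indices $i$. In the first case, the chosen elements, the corresponding elements $c_i$ and $z$ form $N_k^*$. Here $z$ plays the role of $y_0$, and $c_i$ that of $y_0-y_i$. In the second case, the chosen elements and $z$ form the parallel connection of $k$ lines $U_{2,k+1}$ at $z$, which is $C_k^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
In each of the sequences $F_k$, $T_k$, $N_k$, $C_k$ and $U_{k,2k}$, every member is a minor of the next one, and every uniform matroid is a minor of some $U_{k,2k}$. If the girth-nullity is unbounded on $\MM$, then $\MM$ contains infinitely many members of one of the sequences by Lemma~\ref{lm:unavoidable}. So it contains the whole family.

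Conversely, the matroids $T_k$, $N_k$, $C_k$ and $U_{k,2k}$ are connected and have nullity at least $k$. They also have girth at least $k$. For the first three, this holds because at least $k$ of the forms in Table~\ref{tab:families} are non-zero at any non-zero point. The same argument applies to the dual of the matroid obtained from $F_k^*$ by taking $k$ copies of each of $y_0,\ldots,y_k$, which is a minor of a fan. By Proposition~\ref{prop:monotone}, each of the five families has unbounded girth-nullity.
\end{proof}

\section{Algorithm for bounded girth-nullity}
\label{sec:alg}

In this section, we prove Theorem~\ref{thm:alg}. Our preconditioner does not look for a sparse matrix with the same kernel as $A$. It finds a subspace of small codimension in $\ker A$ that is the kernel of a sparse matrix, and the missing directions become new variables.

Fix a positive integer $t$. A vector is \emph{short} if it is a non-zero integer vector of $\ker A$ with $\ell_1$-norm at most $t$. We start with a subroutine for finding such vectors.

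\begin{lemma}
\label{lm:short}
There is a fixed parameter algorithm, with parameter $t$, that for a set $S$ of columns with nullity at most $t$ finds a short vector supported in $S$ or decides that there is none.
\end{lemma}

\begin{proof}
We branch on pairs $(U,I)$, where $U$ is a subspace and $I$ is a set of at most $t$ coordinates. Initially, $U$ is the space of kernel vectors supported in $S$, and $I$ is empty. If all vectors of $U$ vanish outside $I$, we test all integer vectors of norm at most $t$ that are supported in $I$. Otherwise, we choose a coordinate $i\notin I$ that does not vanish on $U$. We continue with $(\{\ve x\in U\mid x_i=0\},I)$ and, if $|I|<t$, also with $(U,I\cup\{i\})$.

The recursion has depth at most $2t$. For every short vector $\ve z$ supported in $S$, there is a branch along which $\ve z\in U$ and $I$ is contained in the support of $\ve z$. The vector $\ve z$ is tested at the end of this branch.
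\end{proof}

The next lemma provides the preconditioner. It uses the following condition.
\begin{equation}
\label{eq:cond}
\text{Every set of columns with nullity at least $t$ supports a short vector.}
\end{equation}

\begin{lemma}
\label{lm:precond}
There exist a computable function $d$ and a fixed parameter algorithm, with parameter $t$, that for an integer matrix $A$ either
\begin{itemize}
\item correctly reports that \eqref{eq:cond} fails, or
\item outputs an integer matrix $A_0$ with $\|A_0\|_\infty\le t\cdot t!$ and $\td_D(A_0)\le d(t)$ such that $\ker A_0$ is a subspace of $\ker A$ of codimension less than $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be a basis of $M(A)$. Start with $R=B$ and $F=\emptyset$, and process the columns $e\notin B$ one by one. If $R\cup\{e\}$ supports a short vector, we record one such vector $\ve z^e$ and add $e$ to $F$. Otherwise, we add $e$ to $R$. The set $R$ never supports a short vector, so we can report that \eqref{eq:cond} fails as soon as its nullity $|R\setminus B|$ reaches $t$. In particular, each step can be performed using Lemma~\ref{lm:short}.

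Suppose that all columns have been processed. For $e\in F$, the vector $\ve z^e$ is supported in $R\cup\{e\}$, and $z^e_e\ne0$. Hence, the span $V_0$ of these vectors has dimension $|F|$, and its codimension in $\ker A$ is $|R\setminus B|<t$. The space $V_0$ is the solution set of the equations
\[x_i=\sum_{e\in F}\frac{z^e_i}{z^e_e}\,x_e\qquad(i\in R).\]
Let $A_0$ be the matrix of these equations multiplied by $t!$. It is an integer matrix with $\|A_0\|_\infty\le t\cdot t!$. Let $G$ be the bipartite graph in which $i\in R$ is adjacent to $e\in F$ when $z^e_i\ne0$. All vertices of $F$ have degree less than $t$, so $G$ is $t$-degenerate.

Set $s=t^2+1$ and $h=2ts$. We claim that if $G$ has an induced path
\[e_1,i_1,e_2,i_2,\ldots,i_{h-1},e_h\]
with $e_1,\ldots,e_h\in F$, then \eqref{eq:cond} fails. Let $S$ be obtained from $R\cup\{e_1,\ldots,e_h\}$ by removing all $i_j$ such that $j$ is not divisible by $s$. Let $U$ be the space of vectors of $\ker A$ supported in $S$, and let $U_0=U\cap V_0$. Since the path is induced, a vector $\sum_{e\in F}\lambda_e\ve z^e$ belongs to $U_0$ if and only if $\lambda_e=0$ for all $e$ outside the path and
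\[\lambda_{e_j}z^{e_j}_{i_j}+\lambda_{e_{j+1}}z^{e_{j+1}}_{i_j}=0\qquad\text{for all $j<h$ not divisible by $s$.}\]
These equations split $\lambda_{e_1},\ldots,\lambda_{e_h}$ into $2t$ groups of size $s$, and the members of a group are fixed non-zero multiples of each other. Therefore, $\dim U_0=2t$, and every non-zero vector of $U_0$ has at least $s$ non-zero entries.

Let $W$ be the span of the vectors of $U$ that have at most $t$ non-zero entries. The codimension of $U_0$ in $U$ is less than $t$. If $t$ of these vectors were linearly independent, then some non-zero combination of them would lie in $U_0$ and have at most $t^2<s$ non-zero entries. So $\dim W<t$. Hence, there is a set $Z$ of fewer than $t$ coordinates such that no non-zero vector of $W$ vanishes on all of $Z$. The set $S\setminus Z$ has nullity at least $2t-|Z|>t$. It supports no short vector, because such a vector would lie in $W$. This proves the claim.

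By the claim and Theorem~\ref{thm:NO}, there is a computable function $p$ such that \eqref{eq:cond} fails whenever $G$ has a path with more than $p(t)$ vertices. We compute a depth-first search forest of $G$. If it has a root-to-leaf path with more than $p(t)$ vertices, we report that \eqref{eq:cond} fails. Otherwise, $G$ has tree-depth at most $p(t)$, and we output $A_0$.

It remains to bound $\td_D(A_0)$. For an induced subgraph $H$ of $G$, let $H_R$ be the graph on the vertices of $H$ in $R$ in which two vertices are adjacent when they have a common neighbor in $H$. Then $\td_D(A_0)$ is the tree-depth of $G_R$. For any vertex $v$ of $H$, we can delete at most $t$ vertices from $H_R$ to get a subgraph of $(H-v)_R$: we delete $v$ if $v\in R$, and the neighbors of $v$ if $v\in F$. Also, no edge of $H_R$ joins different components of $H$. By induction, the tree-depth of $H_R$ is at most $t$ times that of $H$. So we can set $d(t)=t\,p(t)$.
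\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Using the Hermite normal form~\cite{Sch86}, we find an integer solution of $A\ve x=\ve b$, ignoring the bounds, or conclude that the program is infeasible. After translating by this solution, we have $\ve b=\ve 0$. Since $f$ is separable, the program now splits into independent programs on the components of $M(A)$. So we may assume that $M(A)$ is connected.

We run the algorithm of Lemma~\ref{lm:precond} for $t=1,2,\ldots$ until it outputs a matrix $A_0$. This happens at the latest for $t=\gn_1(A)+1$, when \eqref{eq:cond} holds. Let $\Lambda=\ker A\cap\ZZ^n$. The lattice $A_0\Lambda$ has rank less than $t$, and we compute in polynomial time a matrix $C$ whose columns form a basis of it. Every integer vector of $\ker A_0$ lies in $\Lambda$. Hence, for $\ve x\in\ZZ^n$,
\[A\ve x=\ve 0\quad\text{if and only if}\quad A_0\ve x-C\ve y=\ve 0\ \text{ for some integer vector $\ve y$.}\]
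The columns of $C$ are linearly independent, so the bounds on $\ve x$ give bounds on $\ve y$ of polynomial encoding length. We have obtained an equivalent program with constraint matrix $(A_0\mid -C)$, and we solve it using Theorem~\ref{thm:KLL}.

For the second statement, let $t=\gn(M(A))+1$ and $\Delta=\max\{1,\|A\|_\infty\}$. Every set with nullity at least $t$ in a component of $M(A)$ contains a circuit with at most $t$ elements. By Cramer's rule, this circuit supports a non-zero integer kernel vector of $\ell_1$-norm at most $(t\Delta)^t$. It follows that $\gn_1(A)<(t\Delta)^t$.
\end{proof}

\section{Hardness for matrices with small entries}
\label{sec:hard}

We now show that each of the five families is hard. Call a family of matroids \emph{hard} if deciding feasibility of \eqref{IP} is $\NP$-hard for matrices with entries $0$ and $\pm1$ whose column matroid is a minor of a member of the family.

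We reduce from two problems. In \textsc{Subset Sum}~\cite{Kar72}, we are given positive integers $w_1,\ldots,w_r$ and $\beta$, and we ask whether $\sum_iw_iy_i=\beta$ for some $\ve y\in\{0,1\}^r$. In \textsc{Incongruences}, we are given integers $0\le a_i<b_i$ with $b_i\ge2$, $i=1,\ldots,r$, encoded in unary, and we ask whether some integer $X$ satisfies $X\not\equiv a_i\pmod{b_i}$ for all $i$. This problem is $\NP$-hard by the following argument of Stockmeyer and Meyer~\cite{StoM73}. Given an instance of $3$-SAT, declare its $j$-th variable true when the $j$-th prime divides $X$. Each clause then forbids some residues modulo a product of three small primes.

For an instance of \textsc{Incongruences}, let $J_i=\{a_i+1,\ldots,a_i+b_i-1\}$. The $i$-th condition holds if and only if $X$ is congruent to an element of $J_i$ modulo $b_i$. If there is a solution, then there is one with $0\le X<b_1\cdots b_r$.

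All programs below have $\ve b=\ve 0$. The solutions that we exhibit have polynomial encoding length. Variables whose bounds are not specified are given bounds of polynomial length that are wide enough for these solutions.

The first four reductions follow one pattern. We start with variables $y_0,y_1,\ldots$ or $y_1,y_2,\ldots$, called \emph{parameters}. Each further variable is defined by one equation as a signed sum of distinct earlier variables. The matrix $A$ of these equations has entries $0$ and $\pm1$, and its integer kernel vectors correspond to arbitrary integer values of the parameters. Every variable is a linear form in the parameters, and these forms represent $M(A)^*$. A variable can be doubled by copying it and adding the copy. So for a parameter $y$ and a positive integer $w$, we can \emph{compute} $wy$ by Horner's rule using $O(\log w)$ new variables, all of which are positive multiples of $y$.

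\begin{lemma}
\label{lm:three}
Thetas, necklaces and coline necklaces are hard families.
\end{lemma}

\begin{proof}
For thetas, we reduce from \textsc{Subset Sum}. We take parameters $y_1,\ldots,y_r$ with values in $\{0,1\}$ and compute each $w_iy_i$. We define one more variable as the sum of the results, and set both its bounds to $\beta$. The forms are multiples of the parameters and $\sum_iw_iy_i$, so they represent a minor of $T_k^*$ for large $k$.

For necklaces, we reduce from \textsc{Incongruences}. We take parameters $y_0,\ldots,y_r$, compute each $b_iy_i$, and define the variable $y_0-b_iy_i$, which we restrict to $J_i$. The feasible values of $y_0$ are the solutions of the instance, and the forms represent a restriction of $N_k^*$ for large $k$.

For coline necklaces, we impose the same restrictions, but we obtain $y_0-b_iy_i$ by subtracting $y_i$ from $y_0$ repeatedly. For each $i$, the forms $y_0$, $y_i$ and $y_0-jy_i$, $1\le j\le b_i$, are pairwise non-parallel and span a line. So $M(A)^*$ is a parallel connection of lines at $y_0$, which is a restriction of $C_k^*$ for large $k$.
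\end{proof}

In a fan, no variable is shared by all the tests. The next reduction passes the value of $X$ along the fan and restores it after each test.

\begin{lemma}
\label{lm:fan}
Fans are a hard family.
\end{lemma}

\begin{proof}
We reduce from \textsc{Incongruences}. Take parameters $y_0,\ldots,y_{2r}$. For $i=1,\ldots,r$, compute the needed multiples of the parameters and define
\[x_i=(b_i+1)y_{2i-2}-b_iy_{2i-1}\qquad\text{and}\qquad x_i'=(b_i+1)y_{2i}-b_iy_{2i-1}.\]
Restrict both $x_i$ and $x_i'$ to $J_i$. In a feasible solution,
\[(b_i+1)\,|y_{2i}-y_{2i-2}|=|x_i'-x_i|<b_i,\]
so $y_0,y_2,\ldots,y_{2r}$ all have the same value $X$. Since $X\equiv x_i\pmod{b_i}$, the number $X$ solves the instance. Conversely, given a solution $X$, we set all parameters with even index to $X$ and choose $y_{2i-1}$ so that $x_i=x_i'\in J_i$.

The fundamental graph of $M(A)^*$ with respect to the parameters is the path $y_0,x_1,y_1,x_1',y_2,\ldots,y_{2r}$ with leaves attached to the parameters. By (G2), $M(A)^*$ is obtained from $F_{2r}^*$ by adding parallel copies of the indeterminates. So $M(A)$ is a minor of a fan.
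\end{proof}

For uniform matroids, we can neither copy a variable nor add two variables, since this would create a small circuit. We instead store each power of two as the sum of a large block of forms in general position. The idea of hiding powers of two in a generic-looking matrix is reminiscent of the lattice trapdoors of Micciancio and Peikert~\cite{MicP12}.

\begin{lemma}
\label{lm:uniform}
Uniform matroids are a hard family.
\end{lemma}

\begin{proof}
We reduce from \textsc{Subset Sum} with $r\ge2$. Let $\ell$ be the total binary length of $w_1,\ldots,w_r$, so $r\le\ell$. At most $\ell$ primes divide $w_1\cdots w_r$. Hence, there is a prime $p>r+2r^2(\ell+1)$, bounded by a polynomial in $\ell$, that divides no $w_i$. By disregarding finitely many weight vectors, we may assume that $rp\le2^\ell$.

We first choose vectors in general position modulo $p$. Let $\ve e_1,\ldots,\ve e_r$ be the unit vectors, let $\ve w=(w_1,\ldots,w_r)$, and for $\alpha\in\FF_p\setminus\{1,\ldots,r\}$ let
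\[\ve v_\alpha=\left(\frac{w_1}{\alpha-1},\ldots,\frac{w_r}{\alpha-r}\right)\in\FF_p^r.\]
We claim that any $r$ of the vectors $\ve e_i$, $\ve w$ and $\ve v_\alpha$ are linearly independent over $\FF_p$. For a non-zero $\ve y\in\FF_p^r$, the polynomial
\[Q(\xi)=\sum_{i=1}^rw_iy_i\prod_{i'\ne i}(\xi-i')\]
is non-zero and has degree at most $r-1$. We have $\ve e_i\cdot\ve y=0$ exactly when $Q(i)=0$, and $\ve v_\alpha\cdot\ve y=0$ exactly when $Q(\alpha)=0$. We have $\ve w\cdot\ve y=0$ exactly when the degree of $Q$ is less than $r-1$. So at most $r-1$ of the vectors are orthogonal to $\ve y$, which proves the claim.

We next lift these vectors to integer vectors with prescribed sums. Choose pairwise disjoint $r$-element subsets $D(i,j,s)$ of $\FF_p\setminus\{1,\ldots,r\}$, called \emph{blocks}, for $1\le i\le r$, $0\le j\le\ell$ and $s\in\{1,2\}$. The vectors $\ve v_\alpha$ of a block form a basis of $\FF_p^r$, so there are coefficients $c_\alpha\in\FF_p$ with
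\[\sum_{\alpha\in D(i,j,s)}c_\alpha\ve v_\alpha=2^j\ve e_i.\]
As $p$ is odd, the claim shows that every $c_\alpha$ is non-zero. For all but one $\alpha$ in the block, let $\ve g_\alpha\in\{0,\ldots,p-1\}^r$ be congruent to $c_\alpha\ve v_\alpha$. Define the last vector $\ve g_\alpha$ so that
\begin{equation}
\label{eq:block}
\sum_{\alpha\in D(i,j,s)}\ve g_\alpha=2^j\ve e_i
\end{equation}
holds over the integers. This last vector is also congruent to $c_\alpha\ve v_\alpha$. Finally, set $\ve g_\infty=\ve w$, and let $\Omega$ consist of $\infty$ and the elements of all blocks. Any $r$ of the vectors $\ve e_i$ and $\ve g_\alpha$, $\alpha\in\Omega$, are linearly independent modulo $p$, and hence over $\QQ$.

All entries of the vectors $\ve g_\alpha$ have absolute value at most $2^\ell$. Their binary expansions give numbers $\varepsilon(\alpha,i,j)\in\{-1,0,1\}$ such that
\begin{equation}
\label{eq:digits}
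\ve g_\alpha=\sum_{i=1}^r\sum_{j=0}^\ell\varepsilon(\alpha,i,j)\,2^j\ve e_i.
\end{equation}
For $\alpha\in\Omega$, choose $s_\alpha\in\{1,2\}$ such that $\alpha$ lies in no block with third index $s_\alpha$.

The program has variables $y_1,\ldots,y_r$ and $x_\alpha$, $\alpha\in\Omega$. We write $S(i,j,s)$ as an abbreviation for the sum of the variables $x_\alpha$ over $\alpha\in D(i,j,s)$. The equations are
\begin{align*}
S(i,0,s)&=y_i&&\text{for all $i$ and $s$,}\\
S(i,j,s)&=S(i,j-1,1)+S(i,j-1,2)&&\text{for all $i$, $s$ and $j\ge1$,}\\
x_\alpha&=\sum_{i=1}^r\sum_{j=0}^\ell\varepsilon(\alpha,i,j)\,S(i,j,s_\alpha)&&\text{for all $\alpha\in\Omega$.}
\end{align*}
No variable occurs twice in one equation, so the matrix $A$ of this system has entries $0$ and $\pm1$. It can be constructed in polynomial time.

The first two groups of equations force $S(i,j,s)=2^jy_i$. The third group and \eqref{eq:digits} then give $x_\alpha=\ve g_\alpha\cdot\ve y$. Conversely, for every $\ve y\in\QQ^r$, the values $x_\alpha=\ve g_\alpha\cdot\ve y$ satisfy all equations by \eqref{eq:block} and \eqref{eq:digits}. Hence, $M(A)^*$ is represented by the vectors $\ve e_i$ and $\ve g_\alpha$. It is uniform, and so is $M(A)$. The integer solutions correspond to arbitrary vectors $\ve y\in\ZZ^r$. With the bounds $0\le y_i\le1$ and $\beta\le x_\infty\le\beta$, the program is feasible if and only if the instance of \textsc{Subset Sum} has a solution.
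\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the girth-nullity is bounded on $\MM$, apply Theorem~\ref{thm:alg}. Otherwise, $\MM$ contains one of the five families by Theorem~\ref{thm:minors}, together with all minors of its members. Each of these families is hard by Lemmas~\ref{lm:three}, \ref{lm:fan} and~\ref{lm:uniform}.
\end{proof}

\section{Arbitrary entries and bounded circuit imbalance}
\label{sec:other}

We finish with the two remaining dichotomies. The first follows from the tools developed above.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If the connected matroids in $\MM$ have bounded nullity, then $\gn_1(A)$ is bounded, and Theorem~\ref{thm:alg} applies.

Otherwise, fix $k\ge2$, and let $P$ be the dual of a connected member of $\MM$ with sufficiently large nullity. We show that $P$ has a minor represented by one of the lists
\[y_1,\ldots,y_k,\ y_1+\cdots+y_k\qquad\text{and}\qquad y_0,\ldots,y_k,\ y_0-y_1,\ldots,y_0-y_k.\]
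Consider the fundamental graph of $P$ with respect to a basis $B$. If it has an induced path with $2k+2$ vertices, then $F_k^*$ is a minor of $P$. The forms $y_0$, $y_k$ and $y_i-y_{i-1}$ are a circuit of $F_k^*$ with $k+2$ elements, and contracting one of them gives the first list. If there is no such path, Lemma~\ref{lm:spider} gives an induced spider with $k$ legs and feet in $B$. By (G3), we may assume that its legs have length one or two. These two cases give the first and the second list, respectively.

Hence, for one of the two lists, $\MM$ contains the dual of its matroid for every $k$. For the first list, this is the column matroid of the single equation $x=\sum_iw_iy_i$, which expresses \textsc{Subset Sum}. For the second list, it is the column matroid of the equations $x_i=y_0-b_iy_i$, which express \textsc{Incongruences} when $x_i$ is restricted to $J_i$.
\end{proof}

For the last theorem, we use the grid theorem of Geelen, Gerards and Whittle~\cite{GeeGW07}: for every finite field and every planar graph $H$, the matroids representable over the field that do not have the cycle matroid of $H$ as a minor have bounded branch-width. For a matroid of bounded branch-width on a set $E$, a branch-decomposition of bounded width can be found in polynomial time~\cite{OumS06}. We view it as a recursive splitting of $E$ into two parts, down to single elements, such that $r(S)+r(E\setminus S)-r(E)$ is bounded for every part $S$. The algorithm combines the proximity argument of Cook et al.~\cite{CooGST86} with the dynamic programming of Cunningham and Geelen~\cite{CunG07}.

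\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Suppose that $\MM$ excludes a planar graph and $c_\infty(A)\le\kappa$. After row operations and the removal of redundant rows, we may assume that $A$ is a rational matrix containing the identity matrix on some basis. For any choice of the basis, each non-zero entry of this matrix is a quotient of two integers with absolute value at most $\kappa$, because each column outside the basis is determined by a circuit vector. Exchanging one element of a basis multiplies its determinant by such a quotient. So for a prime $p>\kappa$, the matrix $A$ can be reduced modulo $p$, and its non-zero maximal minors remain non-zero. Hence, $M(A)$ is representable over $\FF_p$, and we can find a branch-decomposition of bounded width.

Let $\ve z$ be an optimal solution of the linear relaxation. If the program is feasible, let $\ve x$ be an optimal integer solution nearest to $\ve z$ in the $\ell_1$-norm. We can write $\ve z-\ve x=\sum_i\lambda_i\ve g_i$ with at most $n$ terms, where $\lambda_i>0$ and each $\ve g_i$ is a circuit vector whose non-zero entries have the same signs as those of $\ve z-\ve x$. If some $\lambda_i\ge1$, then $\ve z-\ve g_i$ is feasible for the relaxation, so $f(\ve g_i)\le0$. Then $\ve x+\ve g_i$ is an optimal integer solution nearer to $\ve z$, which is impossible. Hence, $\|\ve z-\ve x\|_\infty\le n\kappa$. After translating by $\lfloor\ve z\rfloor$, we may restrict all variables to absolute value at most $n\kappa+1$.

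For each part $S$ of the decomposition, consider the integer assignments $\ve x_S$ within the bounds such that $\ve b-A_S\ve x_S$ lies in the span of the columns outside $S$. For each resulting vector $A_S\ve x_S$, we store a cheapest assignment. These vectors lie in an affine space of dimension $r(S)+r(E\setminus S)-r(E)$, so they are determined by a bounded number of their coordinates. Each coordinate is a multiple of $1/\kappa!$ with absolute value at most $n\kappa(n\kappa+1)$. So the tables have polynomial size. The condition on $\ve x_S$ is inherited by its restrictions to the two parts of $S$, and therefore the table of $S$ can be computed from the pairs of entries in their tables. The table of $E$ contains an optimal solution if one exists.

Suppose now that $\MM$ contains the cycle matroids of all planar graphs. We reduce from \textsc{Exact Cover}~\cite{Kar72}: given $H\in\{0,1\}^{q\times r}$, decide whether $H\ve y=\ve 1$ for some $\ve y\in\{0,1\}^r$. Draw $r$ horizontal and $2q$ vertical directed paths that cross in a grid, with a vertex at each crossing. Let all paths start and end at one further vertex in the outer face. The resulting directed graph is planar. Give every vertical arc weight $2$. On the $j$-th horizontal path, give the arc between the vertical paths $2i-1$ and $2i$ weight $1+2H_{ij}$, and give all other arcs weight $1$. Let $A$ be the incidence matrix with each column multiplied by its weight, and let $\ve b=\ve 0$. Then $M(A)\in\MM$. Sending a flow of value $6$ around a cycle shows that $c_\infty(A)\le6$.

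Restrict the horizontal variables to $\{0,1\}$. Fix the variable of the first arc of every vertical path to $0$. Fix the variable of the last arc to $-1$ on the paths with odd index and to $1$ on the paths with even index. The equation at the outer vertex follows from the other equations. Taken modulo $2$, the equations at the crossings force all variables on the $j$-th horizontal path to have the same value $y_j$. They then say exactly that, at the crossings with this path, the variable on the vertical path $2i-1$ decreases by $H_{ij}y_j$ and the variable on the vertical path $2i$ increases by $H_{ij}y_j$. So the program is feasible if and only if $H\ve y=\ve 1$ has a solution in $\{0,1\}^r$.
\end{proof}

\end{document}
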